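\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\title[Simple groups over Stein spaces]{Simple groups over Stein spaces via chains of conjugates and nilpotent sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fz}{\mathfrak{z}}
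\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\begin{abstract}
Over any finite-dimensional Stein space, we study the holomorphic sections of bundles of simple complex Lie groups. We show that if finitely many sections are nowhere simultaneously central, then every null-homotopic section is a product of boundedly many conjugates of them and their inverses. We deduce that all null-homotopic sections are products of unipotent ones precisely when the Lie algebra bundle has finitely many nilpotent sections without a common zero. This is always the case for symplectic bundles. Twisting by torsors over affine homogeneous spaces, we construct orthogonal bundles of every rank $n\geq3$, and bundles of every simple type, whose only unipotent section is the identity. Thus the symplectic case of a problem of Huang and Kutzschebauch has an affirmative answer, and the orthogonal case a negative one.
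\end{abstract}

\maketitle

\section{Introduction}
A simple complex Lie group is generated by its unipotent elements, and also by any of its non-central conjugacy classes. Both facts become delicate when the elements depend holomorphically on a parameter. They are more delicate still when the group itself varies, as the isometry group of a vector bundle does, since then no unipotent subgroups are given in advance. We will determine what becomes of both facts for an arbitrary bundle of simple groups over a Stein space.

The subject goes back to Vaserstein \cite{Vas}, who factored null-homotopic continuous maps to $\SL_n(\C)$ into unipotent ones, and to Gromov \cite[3.5.G]{Gro}, who asked for a holomorphic counterpart. This was provided by Ivarsson and Kutzschebauch \cite{IK}. The symplectic group was treated in \cite{IKL} and \cite{Sch}, and continuous maps to the orthogonal group recently in \cite{HT}. For non-trivial vector bundles, the continuous theorem is due to Hultgren and Wold \cite{HW}. The closest predecessor of our work is the theorem of Ioni\c t\u a and Kutzschebauch \cite{IoK}: over a Stein space, every null-homotopic holomorphic automorphism of determinant $1$ of a bundle of rank $2$ is a product of unipotent ones. In \cite[Open Problem 8.2]{HK}, Huang and Kutzschebauch ask for an extension to higher rank, and to bundles with a symplectic or an orthogonal structure.

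Our main result, Theorem \ref{Tmain}, is about conjugacy classes, and assumes nothing about the bundle. If $r$ holomorphic sections are nowhere simultaneously central, then every null-homotopic holomorphic section is a product of $rN$ conjugates of them and their inverses, where $N$ depends only on the fibre and the dimension of the base. This bounds the commutator width, whose study is also proposed in \cite[Section 8]{HK}. It moreover gives a necessary and sufficient condition for unipotent factorization (Theorem \ref{Tcriterion}). The condition holds for all symplectic bundles (Corollary \ref{Csp}), but fails for suitable orthogonal bundles of every rank $n\geq 3$ (Theorem \ref{Tcounter}). The first failure occurs in dimension $3$.

We take a cue from Alsaody and Desmet \cite{AD}, who build on \cite{Gil} and \cite{AG}. They encode the TKK-gradings of a Lie algebra of type $\E_8$ by the points of an affine orbit, consisting of pairs $(e_+,e_-)$ of extremal elements, with $[e_+,e_-]$ as the grading element. They then twist by a torsor over a homogeneous space, and use topology to see that the twist is non-trivial. Our arguments bear some resemblance to theirs. To construct factorizations, we encode them as sections of a bundle of products of orbits, for which only topological obstructions remain. To rule them out, we twist by a torsor over an affine homogeneous space. A nilpotent section $e$ of the twist would give a pair $(e,\overline e)$, and a characteristic class forbids the existence of its bracket $[e,\overline e]$.

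Several ideas are borrowed. The strategy of deforming a continuous solution by means of Gromov's Oka principle is that of \cite{IK}, and the enlargement of a supply of complete vector fields by their own flows appears in \cite{IKL} and \cite{Sch}. Our vector fields are Goldman's twist flows \cite{Gol} for a punctured sphere, written out explicitly. The key new step is Proposition \ref{Pspan}, which shows that they span the relevant tangent spaces. The topological part adapts arguments from \cite{CaS}, \cite{Vas} and \cite{IoK}, and the finite groups of Section 7 are known from \cite{ChS}.

After fixing the setting in Section 2, we study products of conjugates in a single group in Section 3. Section 4 solves the continuous problem, and Section 5 combines the two to prove the main theorem. In Section 6 we specialize to unipotent sections and extremal elements. The counterexamples are constructed in Section 7.

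\subsection*{Conventions and notation} Throughout, $X$ is a reduced, second countable Stein space of finite dimension $d$. Unless otherwise stated, $G$ is a connected complex Lie group whose Lie algebra $L$ is simple, and we view $G$ as an algebraic group. The Killing form is denoted by $\kappa$. For $g,h\in G$ we write
\[\widehat g=\Ad(g)\in\End(L),\qquad \fz(g)=\ker(1-\widehat g),\qquad [g,h]=ghg^{-1}h^{-1}.\]
Since $\widehat g$ preserves $\kappa$, the image of $1-\widehat g$ is $\fz(g)^\perp$. Sections are holomorphic unless they are said to be continuous. A vector field is \emph{complete} if its flow exists for all complex times.

\section{Preliminaries: bundles of groups over Stein spaces}
Let $\cG\to X$ be a holomorphic fibre bundle with fibre $G$ and structure group $\Aut(G)$, and let $\cL$ be its bundle of Lie algebras. We denote the group of sections of $\cG$ by $\Gamma(\cG)$. A section is \emph{null-homotopic} if it is homotopic to $1$ through continuous sections. The null-homotopic sections form a normal subgroup $\Gamma^0(\cG)$.

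A section of $\cG$ is \emph{unipotent}, and a section of $\cL$ \emph{nilpotent}, if all its values are. If $u$ is unipotent, then $\log\widehat u$ is a polynomial in $\widehat u$. Hence the unipotent sections are exactly the exponentials of the nilpotent ones, and they lie in $\Gamma^0(\cG)$.

\begin{Def}
A finite family $a_1,\ldots,a_r$ of continuous sections of $\cG$ is \emph{non-central} if for each $x\in X$, some $a_j(x)$ lies outside the centre of $\cG_x$.
\end{Def}

\begin{Lma}\label{Lfinite}
The group $\Gamma^0(\cG)$ contains a non-central family of $d+1$ sections. Every vector bundle of positive rank on $X$ has $d+1$ sections without a common zero.
\end{Lma}

\begin{proof}
Given a non-empty closed subvariety $X'$, choose a closed discrete set meeting each of its irreducible components. By Cartan's Theorem B, there is a section $s$ of $\cL$ such that $\exp s$ is non-central at every point of this set. The points of $X'$ where $\exp s$ is central form a subvariety of smaller dimension. Starting from $X'=X$, we reach the empty set in $d+1$ steps. The second statement is proved in the same way.
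\end{proof}

We will also use the standard fact that a vector bundle on $X$ is generated by finitely many sections. Our analytic input is the following form of the Oka principle, due to Gromov \cite{Gro} and to Forstneri\v c and Prezelj; see \cite[Theorem 8.3]{For}.

\begin{Thm}\label{Toka}
Let $Y\to X$ be a surjective holomorphic submersion, and let $X=X_0\supset\cdots\supset X_k=\emptyset$ be closed subvarieties such that each stratum $X_i\setminus X_{i+1}$ is smooth. Assume that each stratum is covered by open subsets over which the vertical tangent spaces of $Y$ are spanned by finitely many complete vertical holomorphic vector fields. Then every continuous section of $Y$ is homotopic, through continuous sections, to a holomorphic one.
\end{Thm}

The theorem is stated in \cite{For} in terms of dominating sprays, which one obtains by composing the flows. It applies in particular to fibre bundles whose fibre is a homogeneous space of a complex Lie group.

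\section{Chains of conjugates}
In this section we work in the single group $G$. We call an element $u=(u_1,\ldots,u_N)$ of $G^N$ a \emph{chain}. For $I\subseteq\{1,\ldots,N\}$, we write $u_I$ for the product of the $u_i$ with $i\in I$, in increasing order, and $I^c$ for the complement of $I$. We set
\[\Phi(u)=u_1\cdots u_N,\qquad p_i=u_1\cdots u_{i-1},\qquad v_i=p_iu_ip_i^{-1}.\]
Let $\eta=(\eta_i)\in L^N$, and conjugate each $u_i$ by $\exp(t\eta_i)$. The resulting derivative $\dot\Phi\,\Phi^{-1}$ at $t=0$ is
\[D_u(\eta)=\sum_i\zeta_i(\eta),\qquad\text{where}\qquad \zeta_i(\eta)=\widehat p_i(1-\widehat u_i)\eta_i=(1-\widehat v_i)\widehat p_i\eta_i.\]
Our aim is to span the kernel of $D_u$ by complete vector fields.

\subsection{Flows preserving the product}
Fix $I=\{i_1<\cdots<i_k\}$. For $i\in I$, let $c_i$ be the ordered product of the $u_j$ with $j<i$ and $j\notin I$, and put $u_i'=c_iu_ic_i^{-1}$. Set
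\[q_0=1,\qquad q_l=v_{i_l}\cdots v_{i_1},\qquad w_I=q_k.\]

\begin{Lma}\label{Lidentities}
We have $p_{i_l}=q_{l-1}c_{i_l}$ and $q_l=u'_{i_1}\cdots u'_{i_l}$ for $1\leq l\leq k$. Moreover, $\Phi(u)=w_Iu_{I^c}$.
\end{Lma}

\begin{proof}
Clearly $p_{i_1}=c_{i_1}$. If $p_{i_l}=q_{l-1}c_{i_l}$, then $q_l=v_{i_l}q_{l-1}=q_{l-1}u'_{i_l}$, and hence $p_{i_l}u_{i_l}=q_lc_{i_l}$. Multiply this on the right by the $u_j$ with $i_l<j<i_{l+1}$ to continue the induction. For $l=k$, multiply by all the remaining $u_j$.
\end{proof}

Define the regular map $\nabla:G\to L$ by $\kappa(\nabla w,\sigma)=\tr(\widehat w\ad\sigma)$ for all $\sigma\in L$. It is $\Aut(G)$-equivariant, and in particular $\nabla w\in\fz(w)$. Put $b=\nabla w_I$ and define $\eta^I=\eta^I(u)\in L^N$ by
\[\eta^I_i=\widehat c_i^{\;-1}b\quad (i\in I),\qquad \eta^I_i=0\quad(i\notin I).\]
For $t\in\C$, let $\varphi^I_t(u)$ be the chain obtained by conjugating each $u_i$ by $\exp(t\eta_i^I)$.

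\begin{Prp}\label{Pflow}
The functions $\Phi$ and $\eta^I$ are invariant under $\varphi^I_t$. Thus $\varphi^I_t$ is the flow of a complete algebraic vector field on $G^N$. It commutes with $\Aut(G)$.
\end{Prp}

\begin{proof}
The $u_j$ with $j\notin I$ do not move, so neither do the $c_i$ and $u_{I^c}$. All the $u'_i$ are conjugated by the same element $\exp(tb)$, which commutes with their product $w_I$. Hence $w_I$ and $b$ are unchanged. So are therefore $\eta^I$ and, by Lemma \ref{Lidentities}, $\Phi$. The last statement holds since $\nabla$ is equivariant.
\end{proof}

From Lemma \ref{Lidentities} we also obtain $\widehat p_{i_l}\eta^I_{i_l}=\widehat q_{l-1}b$, so that
\begin{equation}\label{Ezeta}
\zeta_{i_l}(\eta^I)=\widehat q_{l-1}b-\widehat q_lb.
\end{equation}

\subsection{Full chains}
The flows span the kernel of $D_u$ as soon as the chain contains enough variety, in the following sense.

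\begin{Def}\label{Dfull}
A chain $u$ is \emph{full} if there are three disjoint intervals $J_1<J_2<J_3$ in $\{1,\ldots,N\}$ such that, for each $s$, the operators $\widehat{u_I}$ with $I\subseteq J_s$ span $\End(L)$.
\end{Def}

The full chains form a Zariski open, $\Aut(G)$-stable subset $U_0$ of $G^N$.

\begin{Prp}\label{Pspan}
If $u$ is full, then $D_u$ is surjective, and its kernel is spanned by $\bigoplus_i\fz(u_i)$ together with the vectors $\eta^I$.
\end{Prp}

\begin{proof}
Write $V_i=\widehat v_i$ and $W_I=\widehat{w_I}$, with $W_\emptyset=1$. If $I\subseteq J_s=\{j,\ldots,j'\}$, then Lemma \ref{Lidentities} gives
\[w_I=u_1\cdots u_{j'}\,(u_{J_s\setminus I})^{-1}p_j^{-1}.\]
On $\Ad(G)$, inversion agrees with transposition with respect to $\kappa$, which is linear. Hence the $W_I$ with $I\subseteq J_s$ span $\End(L)$, for each $s$. A vector orthogonal to the image of $D_u$ is fixed by all $V_i$, hence by all $W_I$, and must therefore vanish. Thus $D_u$ is surjective.

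The listed vectors lie in $\ker D_u$ by Proposition \ref{Pflow}. Let $\lambda$ be a linear form on $L^N$ that vanishes on all of them. We must show that $\lambda$ factors through $D_u$. As it vanishes on $\bigoplus_i\fz(u_i)$, there are $\sigma_i\in L$ with
\[\lambda(\eta)=\sum_i\kappa(\sigma_i,\zeta_i(\eta)).\]
Put $\dot V_i=[\ad\sigma_i,V_i]$, and define $\dot W_I$ by applying the Leibniz rule to $W_I=V_{i_k}\cdots V_{i_1}$. Writing $Q_l=\widehat q_l$ and using \eqref{Ezeta}, we find
\begin{align*}
\tr\dot W_I&=\sum_l\Big(\tr\big(W_IQ_l^{-1}(\ad\sigma_{i_l})Q_l\big)-\tr\big(W_IQ_{l-1}^{-1}(\ad\sigma_{i_l})Q_{l-1}\big)\Big)\\
&=\sum_l\kappa(\sigma_{i_l},Q_lb-Q_{l-1}b)=-\lambda(\eta^I)=0.
\end{align*}

Take $I\subseteq J_s$ and $I'\subseteq J_{s'}$ with $s\neq s'$. Applying the above to $I\cup I'$ gives
\begin{equation}\label{Epair}
\tr(\dot W_IW_{I'})+\tr(W_I\dot W_{I'})=0.
\end{equation}
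The $W_{I'}$ span $\End(L)$, so any linear relation among the $W_I$ with $I\subseteq J_s$ also holds among the $\dot W_I$. Hence there is a linear operator $A_s$ on $\End(L)$ with $A_s(W_I)=\dot W_I$ for all $I\subseteq J_s$. By \eqref{Epair}, $A_s=-A_{s'}^*$ whenever $s\neq s'$, the adjoint being taken for the trace form. As there are three indices, the $A_s$ all equal one operator $A$, and $A^*=-A$. Taking one subset from each of the three intervals, we next get
\[\tr\big(A(z)yx+zA(y)x+zyA(x)\big)=0\qquad\text{for all }x,y,z\in\End(L).\]
Since $A^*=-A$, this says that $A(yx)=A(y)x+yA(x)$. Every derivation of a matrix algebra is inner, so $A=[S,-]$ for some $S\in\End(L)$.

Now let $i$ be any index, and choose $s$ with $i\notin J_s$. For $I\subseteq J_s$, the operator $W_{I\cup\{i\}}$ equals $V_iW_I$ or $W_IV_i$. In both cases
\[\tr(\dot V_iW_I)=-\tr(V_iA(W_I))=\tr(A(V_i)W_I).\]
Hence $\dot V_i=[S,V_i]$, that is, $S-\ad\sigma_i$ commutes with $V_i$. The decomposition $\End(L)=\ad L\oplus(\ad L)^\perp$ is stable under conjugation by $G$. If $\ad\sigma$ is the first component of $S$, it follows that $\sigma-\sigma_i\in\fz(v_i)$ for all $i$. Since $\zeta_i(\eta)\in\fz(v_i)^\perp$, we conclude that $\lambda(\eta)=\kappa(\sigma,D_u\eta)$.
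\end{proof}

The set $U_0$ need not be stable under the flows. Let $\Delta$ be the group that they generate, and set $U=\bigcup_{\gamma\in\Delta}\gamma^{-1}(U_0)$. This set is open, and stable under both $\Delta$ and $\Aut(G)$.

\begin{Lma}\label{Lcover}
There are finitely many $\gamma_j\in\Delta$ with $U=\bigcup_j\gamma_j^{-1}(U_0)$.
\end{Lma}

\begin{proof}
List the flows $\varphi^I$, repeat the list $l$ times, and let $\gamma_t$ be the composite, with independent times $t$. Let $B_l$ be the set of all $u$ with $\gamma_t(u)\notin U_0$ for every $t$. If $F$ is a regular function on $G^N$, then the Taylor coefficients of $t\mapsto F(\gamma_t(u))$ are iterated derivatives of $F$ along algebraic vector fields, and thus regular in $u$. Hence $B_l$ is Zariski closed. These sets decrease with $l$, so we may fix $l$ with $B_l=G^N\setminus U$.

Let $T$ be a non-empty closed analytic subset of $U$, and pick a point $u$ on each of its countably many irreducible components. For each such $u$, the $t$ with $\gamma_t(u)\notin U_0$ form a proper analytic subset of an affine space. For $t$ outside the union of these, the analytic set $T\setminus\gamma_t^{-1}(U_0)$ has smaller dimension than $T$. We start from $T=U$ and iterate.
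\end{proof}

\section{Continuous sections}
We now construct continuous chains that have a prescribed product and are full at every point. Since $X$ need not be compact, all local bounds have to be uniform.

\subsection{Maps on polyhedra}
Below, $(Y,Y_0)$ is a pair of compact polyhedra with $\dim Y\leq n$, and all maps are continuous. We call a map from $Y$ to a group \emph{inessential} if it is homotopic to $1$ relative to $Y_0$. Let $K$ be a maximal compact subgroup of $G$, with a bi-invariant metric. The first lemma is a relative version of the principle from \cite{CaS} that is used in \cite{Vas}.

\begin{Lma}\label{Lshort}
Let $B$ be a neighbourhood of $1$ in $K$. There is an integer $s$, depending only on $K$, $B$ and $n$, such that every inessential map $k:Y\to K$ is a product of $s$ maps $Y\to B$ that equal $1$ on $Y_0$.
\end{Lma}

\begin{proof}
Let $P$ be the group of paths $\gamma:[0,1]\to K$ of Sobolev class $H^1$ with $\gamma(0)=1$, and let $|\gamma|$ be the $L^2$-norm of $\dot\gamma$. Then $|\gamma\delta|\leq|\gamma|+|\delta|$ and $|\gamma^{-1}|=|\gamma|$. Evaluation at $1$ is a principal bundle $P\to K$. Hence $k$ lifts to a map $\Lambda:Y\to P$ that equals $1$ on $Y_0$.

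Fix $z\in K$ that is not conjugate to $1$ along any geodesic. Let $\Omega\subset P$ consist of the paths ending at $z$, and let $\Omega_\ell\subset\Omega$ be given by $|\gamma|\leq\ell$. The energy is a Morse function on $\Omega$ that satisfies the Palais--Smale condition, and its critical points are the geodesics \cite{Pal}. As $K$ has positive Ricci curvature, their index tends to infinity with their length \cite[\S19]{Mil}. So there is $\ell_{-1}>0$ such that the pair $(\Omega,\Omega_\ell)$ is $n$-connected for all $\ell\geq\ell_{-1}$ outside a discrete set.

Triangulate $(Y,Y_0)$ so finely that the image under $k$ of each simplex has diameter less than the injectivity radius. Put $c=2\operatorname{diam}K$. On each simplex $\Sigma$ there is a map $\delta:\Sigma\to P$ such that $\delta(y)$ ends at $k(y)^{-1}z$ and $|\delta(y)|\leq c$. Indeed, fix $y_0\in\Sigma$, and multiply the shortest geodesic to $k(y)^{-1}k(y_0)$ by a fixed shortest geodesic to $k(y_0)^{-1}z$.

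Suppose that $|\Lambda|\leq\ell_{j-1}$ on the $(j-1)$-skeleton, and let $\Sigma$ be a $j$-simplex not in $Y_0$. Then $\Lambda\delta$ maps $(\Sigma,\partial\Sigma)$ to $(\Omega,\Omega_{\ell_{j-1}+c})$. It can thus be deformed into $\Omega_{\ell_{j-1}+c+1}$ relative to $\partial\Sigma$. Multiplying by $\delta^{-1}$, we achieve
\[|\Lambda|\leq\ell_j:=\ell_{j-1}+2c+1\]
on the $j$-skeleton. This deformation multiplies $\Lambda$ by a homotopy of maps into the group of loops, starting at $1$. It therefore extends to $Y$, relative to $Y_0$. By induction, we obtain a lift with $|\Lambda|\leq\ell_n$ everywhere.

Finally, $k(y)$ is the product of the elements $\Lambda(y)(\frac{i-1}s)^{-1}\Lambda(y)(\frac is)$ for $1\leq i\leq s$. By the Cauchy--Schwarz inequality, these lie within distance $\ell_n/\sqrt s$ of $1$.
\end{proof}

\begin{Lma}\label{Lcomm}
There is a sequence $h_1,\ldots,h_q$ in $G$, depending only on $G$ and $n$, such that the $\widehat h_i$ span $\End(L)$, and every inessential $f:Y\to G$ can be written as
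\[f=[y_1,h_1]\cdots[y_q,h_q]\]
with inessential maps $y_i:Y\to G$.
\end{Lma}

\begin{proof}
Write $f=kau$ according to an Iwasawa decomposition $G=KAN^+$. All three factors are inessential. It suffices to treat them separately and to concatenate the resulting sequences.

By Burnside's theorem, there are $h_1,\ldots,h_e$ such that the $\widehat h_i$ span $\End(L)$. The differential of $(y_i)\mapsto\prod_i[y_i,h_i]$ at $(1,\ldots,1)$ has image $\sum_i\fz(h_i)^\perp=L$. This map therefore has a local section sending $1$ to $(1,\ldots,1)$. Apply Lemma \ref{Lshort} with a small ball $B$ in the domain of this section. This factors $k$, and the resulting maps are inessential since $B$ contracts to $1$.

If $h$ represents a Coxeter element, then $1-\widehat h$ is invertible on the Lie algebra of $A$. Thus $y\mapsto[y,h]$ is a homeomorphism of $A$. If instead $h$ is a regular element of $A$, then $y\mapsto[y,h]$ is an automorphism of the variety $N^+$. Both maps fix $1$, and both groups contract to $1$. This factors $a$ and $u$.
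\end{proof}

To express the constants $h_i$ through a given element, put $M=4\dim G$ and
\[\mu_a(g_1,\ldots,g_M)=(g_1ag_1^{-1})(g_2a^{-1}g_2^{-1})\cdots(g_{M-1}ag_{M-1}^{-1})(g_Ma^{-1}g_M^{-1}).\]

\begin{Lma}\label{Lconst}
Let $a_0\in G$ be non-central and let $h\in G$. There is a holomorphic map $g$ from a neighbourhood of $a_0$ to $G^M$ with $\mu_a(g(a))=h$.
\end{Lma}

\begin{proof}
Let $C$ be the conjugacy class of $a_0$. The set $D=CC^{-1}$ is irreducible and of positive dimension. It contains $1$, and is stable under inversion and conjugation. The Zariski closures of its powers increase strictly until they reach a connected normal subgroup, which must be $G$. Hence the product of the first $M/2$ factors of $\mu_{a_0}$ defines a dominant map. The values of this map at its submersive points contain a dense Zariski open set $O$, and $OO=G$. Thus $\mu_{a_0}$ is a submersion at some point of $\mu_{a_0}^{-1}(h)$, and the implicit function theorem applies.
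\end{proof}

\subsection{Gluing}
Let $h_1,\ldots,h_q$ be as in Lemma \ref{Lcomm} for $n=2d$, and set
\[N(G,d)=8Mq(2d+1).\]
Fullness is $\Aut(G)$-invariant, so it makes sense for chains in the fibres of $\cG$.

\begin{Prp}\label{Pcont}
Let $a_1,\ldots,a_r$ be a non-central family of continuous sections, let $f$ be a null-homotopic continuous section, and put $N=rN(G,d)$. There are null-homotopic continuous sections $g_1,\ldots,g_N$, and sections $b_1,\ldots,b_N$ with $b_{2i-1}=b_{2i}^{-1}\in\{a_1,\ldots,a_r\}$, such that the chain $(g_ib_ig_i^{-1})_i$ has product $f$ and is full at every point.
\end{Prp}

\begin{proof}
By Lemma \ref{Lconst}, $X$ is covered by open sets on which $\cG$ is trivialized and, for some $j$, each of the constants $h_i$ equals $\mu_{a_j}(g)$ for a continuous map $g$ to $G^M$. By \cite{Gie}, $X$ has a locally finite triangulation of dimension $2d$. Subdivide it until each closed star lies in one of these open sets, and then subdivide barycentrically once more. The vertices fall into $2d+1$ classes, within each of which the open stars are disjoint. Splitting the classes according to $j$, we get $C=r(2d+1)$ classes, some possibly empty. For each vertex we fix the corresponding trivialization.

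Let $\beta_v$ be the barycentric coordinate of the vertex $v$, and put $\epsilon=1/(4d+2)$. The set $Y_v=\{\beta_v\geq\epsilon\}$ is a compact polyhedron in the open star of $v$, with subpolyhedron $Y_{v,0}=\{\beta_v=\epsilon\}$. Normalizing the functions $\max(\beta_v-\epsilon,0)$ gives a partition of unity $(\psi_v)$. In particular, the $Y_v$ cover $X$.

An open star is contractible, so the maps $g$ above are null-homotopic on it. By inserting a cut-off function in the time variable of the homotopy, we make them equal to $1$ outside a compact subset of the star, without changing them on $Y_v$. We do this for all vertices of a class $c$ at once, and extend by $1$. We obtain continuous sections $k_{c,i}$ of the form $\mu_{a_j}(g)$, where the components of $g$ are null-homotopic, such that $k_{c,i}=h_i$ on $Y_v$ for every $v$ in $c$.

Let $F_t$ be a homotopy from $1$ to $f$. Let $t_c$ be the sum of the $\psi_v$ over the first $c$ classes, and set
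\[f_c(x)=F_{t_{c-1}(x)}(x)^{-1}F_{t_c(x)}(x).\]
Then $f=f_1\cdots f_C$. The section $f_c$ equals $1$ outside the sets $Y_v$ with $v$ in $c$. On each pair $(Y_v,Y_{v,0})$ it is inessential, as one sees by moving $t_c$ linearly to $t_{c-1}$. Apply Lemma \ref{Lcomm} on each $Y_v$ and extend by $1$. This gives null-homotopic continuous sections $y_{c,i}$ with $f_c=\prod_i[y_{c,i},k_{c,i}]$. Therefore
\[f=\Big(\prod_{c,i}k_{c,i}k_{c,i}^{-1}\Big)^3\prod_{c,i}(y_{c,i}k_{c,i}y_{c,i}^{-1})k_{c,i}^{-1}.\]
Expanding each $k_{c,i}^{\pm1}$ into its $M$ factors, we get a chain of the required form and of length $8MqC=N$. If $x\in Y_v$, then each of the first three blocks has all the $h_i$ among its subproducts at $x$. Hence the chain is full at $x$.
\end{proof}

\section{The normal closure of a family of sections}
The two preceding sections supply the hypotheses of the Oka principle, and we can prove our main result.

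\begin{Thm}\label{Tmain}
Let $a_1,\ldots,a_r\in\Gamma(\cG)$ be a non-central family. Then every $f\in\Gamma^0(\cG)$ is a product of $\frac12rN(G,d)$ sections of the form
\[(ga_jg^{-1})(g'a_j^{-1}g'^{-1}),\qquad g,g'\in\Gamma^0(\cG).\]
\end{Thm}

\begin{proof}
Take $N$ and $b_1,\ldots,b_N$ from Proposition \ref{Pcont}; the $b_i$ are now holomorphic. Let $Z$ be the $N$-fold fibre product of $\cG$ over $X$. For $g\in Z_x$, put
\[\pi(g)=(g_ib_i(x)g_i^{-1})_i\in\cG_x^N,\qquad \Psi(g)=\Phi(\pi(g)).\]
The constructions of Section 3 are $\Aut(G)$-equivariant, so they apply in the fibres of $\cG$ and vary holomorphically with $x$. By Proposition \ref{Pflow}, the formula
\[g_i\mapsto\exp\big(t\eta_i^I(\pi(g))\big)\,g_i\]
defines a holomorphic flow $\widetilde\varphi^I_t$ on $Z$ that covers $\varphi_t^I$ and preserves $\Psi$. Write each $\gamma_j$ from Lemma \ref{Lcover} as a composite of flows, and lift it accordingly to an automorphism $\widetilde\gamma_j$ of $Z$. Consider
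\[Y=\{g\in Z_x\mid x\in X,\ \pi(g)\in U,\ \Psi(g)=f(x)\}.\]
It is stable under all the $\widetilde\varphi^I_t$, and it has a continuous section by Proposition \ref{Pcont}.

Let $g\in Y$ lie over $x$, and denote by $d\Psi$ and $d\pi$ the differentials at $g$ along the fibre $Z_x$. In the right trivialization, $d\Psi=D_{\pi(g)}$. If $\pi(g)$ is full, then Proposition \ref{Pspan} shows that $d\Psi$ is surjective, with kernel spanned by $\ker d\pi$ and the generators of the $\widetilde\varphi^I_t$. In general, some $\gamma_j(\pi(g))$ is full. Since $\widetilde\gamma_j$ preserves $\Psi$ and covers $\gamma_j$, the same conclusion holds with the flows $\widetilde\gamma_j^{-1}\widetilde\varphi^I_t\widetilde\gamma_j$ in place of the $\widetilde\varphi^I_t$. In particular, $Y\to X$ is a surjective holomorphic submersion.

It remains to span $\ker d\pi$. This space consists of the tangent vectors to the curves $(g_i\exp(tz_i))_i$ with $z_i\in\fz(b_i(x))$. By induction on the dimension, $X$ has a finite stratification by manifolds on which the ranks of all the $1-\widehat b_i$ are locally constant. Over each stratum, the spaces $\fz(b_i(x))$ then form holomorphic vector bundles. A local section $z$ of the $i$-th bundle defines the complete flow $g_i\mapsto g_i\exp(tz(x))$, which preserves $\pi$ and hence $Y$. Letting $z$ run through local frames, we span $\ker d\pi$.

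Thus Theorem \ref{Toka} applies, and deforms our continuous section of $Y$ into a holomorphic one. Its components are homotopic to the continuous ones, and hence lie in $\Gamma^0(\cG)$.
\end{proof}

\begin{Cor}
Every element of $\Gamma^0(\cG)$ is a product of $\frac12(d+1)N(G,d)$ commutators of elements of $\Gamma^0(\cG)$.
\end{Cor}

\begin{proof}
Use the family from Lemma \ref{Lfinite}, and note that the section displayed in Theorem \ref{Tmain} equals $[gg'^{-1},g'a_jg'^{-1}]$.
\end{proof}

For an ideal $\mathfrak a$ of $\cO(X)$, let $C(\mathfrak a)$ consist of those $h\in\Gamma(\cG)$ for which $\kappa(\widehat hs-s,s')\in\mathfrak a$ for all sections $s,s'$ of $\cL$. These are the sections that are central modulo $\mathfrak a$.

\begin{Cor}
Let $H$ be a subgroup of $\Gamma(\cG)$ that is normalized by $\Gamma^0(\cG)$. Then $H$ contains $\Gamma^0(\cG)$, or $H\subseteq C(\mathfrak m)$ for some maximal ideal $\mathfrak m$ of $\cO(X)$.
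\end{Cor}

\begin{proof}
If the second alternative fails, then the functions $\kappa(\widehat hs-s,s')$ with $h\in H$ generate the unit ideal. Finitely many of them suffice for this, and the corresponding sections $h$ form a non-central family.
\end{proof}

Over general commutative rings, results of this kind are known for groups of isotropic rank at least $2$; see \cite{SS}. Here no isotropy is needed, and Section 7 shows that there may be none.

\section{Unipotent sections and extremal elements}
We say that $\cG$ \emph{has unipotent factorization} if every element of $\Gamma^0(\cG)$ is a finite product of unipotent sections.

\begin{Thm}\label{Tcriterion}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item The bundle $\cG$ has unipotent factorization.
\item The bundle $\cL$ has finitely many nilpotent sections $e_1,\ldots,e_r$ without a common zero.
\end{enumerate}
In that case, every element of $\Gamma^0(\cG)$ is a product of $rN(G,d)$ sections of the form $\exp(\pm\widehat ge_j)$ with $g\in\Gamma^0(\cG)$.
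\end{Thm}

\begin{proof}
Given (ii), the sections $\exp e_j$ form a non-central family, and Theorem \ref{Tmain} yields (i) and the last statement. Given (i), factor each member of the family from Lemma \ref{Lfinite}. The logarithms of all the factors have no common zero.
\end{proof}

\begin{Rk}\label{Rsemi}
The case of a semisimple fibre reduces to the above. The simple ideals of the fibres of $\cL$ form a finite unramified covering $X'$ of $X$, which is Stein. A null-homotopic section lifts to a null-homotopic section of the bundle of simply connected covers. The sections of the latter are those of a bundle of simple groups over $X'$. Hence unipotent factorization holds if finitely many nilpotent sections have, between them, a non-zero component in each simple ideal of each fibre.
\end{Rk}

A non-zero $e\in L$ is \emph{extremal} if $[e,[e,L]]\subseteq\C e$. These are the long root elements \cite{CSUW}. They are nilpotent, and the lines that they span form a flag variety of $G$.

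\begin{Cor}\label{Cextremal}
If $\cL$ contains a holomorphic line subbundle whose fibres are spanned by extremal elements, then $\cG$ has unipotent factorization. Such a subbundle exists whenever $d\leq2$.
\end{Cor}

\begin{proof}
The first statement follows from Lemma \ref{Lfinite} and Theorem \ref{Tcriterion}. By \cite{Ham}, $X$ has the homotopy type of a CW complex of dimension at most $d$. Flag varieties are simply connected, so if $d\leq2$, the bundle of extremal lines has a continuous section. By Theorem \ref{Toka}, it has a holomorphic one.
\end{proof}

\begin{Ex}
Let $B$ be a Brown algebra over $\cO(X)$. The TKK-algebra $L(B)$ studied in \cite{AD} defines a bundle of Lie algebras of type $\E_8$, whose component of degree $2$ is a bundle of extremal lines. Hence every null-homotopic automorphism of $L(B)$ is a product of $(d+1)N(G,d)$ exponentials of sections whose values are extremal or zero.
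\end{Ex}

We turn to the bundles considered in \cite[Open Problem 8.2]{HK}.

\begin{Cor}\label{Csp}
Let $(E,\omega)$ be a holomorphic symplectic vector bundle of rank $2n$ on $X$. Every null-homotopic symplectic automorphism of $E$ is a product of $(d+1)N(\mathrm{Sp}_{2n},d)$ transvections $z\mapsto z+\omega(s,z)s$, with $s$ a section of $E$.
\end{Cor}

\begin{proof}
Choose sections $s_0,\ldots,s_d$ of $E$ without a common zero. The maps $e_j:z\mapsto\omega(s_j,z)s_j$ are nilpotent sections of $\mathfrak{sp}(E)$ without a common zero. The section $\exp(\pm\widehat ge_j)$ is the transvection defined by $s=\sqrt{\pm1}\,gs_j$.
\end{proof}

\begin{Rk}
For a bundle $E$ of rank at least $2$ with no further structure, condition (ii) holds for $\SL(E)$ as well. One takes the sections $s\otimes(\alpha(s)\alpha'-\alpha'(s)\alpha)$, with $s$ and $\alpha,\alpha'$ running through finite generating sets of $E$ and $E^*$.
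\end{Rk}

\begin{Cor}\label{Cso}
Let $(E,\beta)$ be a holomorphic orthogonal vector bundle of rank $n\geq3$ on $X$. If $E$ has finitely many isotropic sections without a common zero, then $\SO(E)$ has unipotent factorization. This is the case if $d\leq n-2$.
\end{Cor}

\begin{proof}
Let $v$ be one of the isotropic sections, and put $w=\beta(v,s)s'-\beta(v,s')s$, with $s,s'$ running through a finite generating set of $E$. Then
\[z\mapsto\beta(w,z)v-\beta(v,z)w\]
is a section of $\mathfrak{so}(E)$ with cube zero. At a point where $v\neq0$, the vectors $w$ span $v^\perp$, so these sections span the nilradical of the stabilizer of $\C v$. This nilradical has a non-zero component in each simple ideal. We conclude by Theorem \ref{Tcriterion}, or by Remark \ref{Rsemi} if $n=4$.

The non-zero isotropic vectors in $\C^n$ form a homogeneous space of $\SO_n(\C)$. It is homotopy equivalent to the Stiefel manifold of $2$-frames in $\R^n$, which is $(n-3)$-connected. For $d\leq n-2$, obstruction theory and Theorem \ref{Toka} therefore give a nowhere vanishing isotropic section.
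\end{proof}

On a manifold, a single nilpotent section suffices if we allow the base to shrink.

\begin{Prp}\label{Pshrink}
Let $X$ be a connected Stein manifold, and assume that $\cL$ has a non-zero nilpotent section $e$. Then $\cG$ has unipotent factorization over every relatively compact Stein open subset $X'$ of $X$.
\end{Prp}

\begin{proof}
By Theorem B, the principal $\Aut(L)$-bundle of $\cL$ has a holomorphic connection. Given $x\in\overline{X'}$, take holomorphic vector fields on $X$ that span $T_xX$. For small times $t$, the composite $\theta_t$ of their flows is defined near $\overline{X'}$, and parallel transport identifies $\theta_t^*\cL$ with $\cL$ there. The points $\theta_t(x)$ fill a neighbourhood of $x$, so for some small $t$ the nilpotent section $\theta_t^*e$ does not vanish at $x$. By compactness, finitely many such sections have no common zero on $\overline{X'}$.
\end{proof}

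We do not know whether one can take $X'=X$ here.

\section{Twists without nilpotent sections}
Finally, we show that unipotent factorization can fail completely. In this section $L$ is only assumed semisimple. Let $m=\dim L$, let $\fk$ be a compact real form of $L$, and let $e\mapsto\overline e$ be the conjugation that fixes $\fk$. If $e$ is extremal, then $(e,\overline e)$ is, after rescaling, an extremal pair in the sense of \cite{AD}, and $[e,\overline e]$ is a multiple of its grading element. Our obstruction applies this bracket to all nilpotent elements.

\begin{Prp}\label{Pobstruction}
Let $X$ be a connected Stein manifold, and assume that $\cL$ is, as a continuous bundle of Lie algebras, the complexification of a bundle $\cK$ with fibre $\fk$. If $\cL$ has a non-zero nilpotent section, then the top Stiefel--Whitney class $w_m(\cK)$ vanishes.
\end{Prp}

\begin{proof}
Equip $L$ with the Hermitian form $-\kappa(e,\overline{e'})$, for which $\ad\overline e=-(\ad e)^*$. If $e$ is nilpotent and $[e,\overline e]=0$, then $\ad e$ is both normal and nilpotent, so $e=0$. For a nilpotent $e\neq0$, the element
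\[\nu(e)=\sqrt{-1}\,[e,\overline e]/\|e\|^2\]
is thus non-zero. It lies in $\fk$, and depends only on the line $\C e$.

Now let $e$ be a non-zero nilpotent section. Outside its zero set, it defines a section of $\PP(\cL)$. The closure of the image of this section is an analytic subvariety of $\PP(\cL)$, which is proper and bimeromorphic over $X$. Resolving its singularities \cite{Wlo}, we obtain a proper modification $\rho:\widetilde X\to X$, with $\widetilde X$ a connected manifold, and a line subbundle of $\rho^*\cL$. By continuity, this subbundle consists of nilpotent elements. Applying $\nu$ to it gives a nowhere vanishing continuous section of $\rho^*\cK$, whence $\rho^*w_m(\cK)=0$.

The map $\rho$ is a proper map of degree $1$ between oriented manifolds. By Poincar\'e duality, $\rho^*$ is injective on cohomology with coefficients in $\F_2$.
\end{proof}

To realize the obstruction, consider the affine quadric $Q^k=\{z\in\C^{k+1}\mid\sum_i z_i^2=1\}$. The quotient $X_k=Q^k/\{\pm1\}$ is a connected affine homogeneous space of $\mathrm O_{k+1}(\C)$, of dimension $k$. It deformation retracts onto $\R\PP^k$, and $Q^k\to X_k$ is a torsor that restricts to the usual double covering.

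\begin{Prp}\label{Ptwist}
Let $A=\{\pm1\}^s$ act on the Lie algebra $\fk$ without non-zero fixed vectors. Then there are $k_1,\ldots,k_s\geq0$, with sum $m$, such that the twist $\cL$ of $L$ by the $A$-torsor
\[Q^{k_1}\times\cdots\times Q^{k_s}\longrightarrow X=X_{k_1}\times\cdots\times X_{k_s}\]
has no non-zero nilpotent section.
\end{Prp}

\begin{proof}
As a representation of $A$, the space $\fk$ is a sum of $m$ non-trivial real characters. View these as non-zero linear forms in $\F_2[t_1,\ldots,t_s]$. Their product is non-zero, so some monomial $t_1^{k_1}\cdots t_s^{k_s}$ occurs in it. With this choice, the twist $\cK$ of $\fk$ is a sum of $m$ real line bundles, and $w_m(\cK)$ is the image of the product in
\[H^*(X,\F_2)=\F_2[t_1,\ldots,t_s]/(t_1^{k_1+1},\ldots,t_s^{k_s+1}).\]
The chosen monomial survives, so $w_m(\cK)\neq0$, and Proposition \ref{Pobstruction} applies.
\end{proof}

\begin{Thm}\label{Tcounter}
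Unipotent factorization fails in the following cases.
\begin{enumerate}[(i)]
\item For every $n\geq3$, there is a bundle $E$ of rank $n$ with structure group $\SO_n(\C)$, over a smooth affine variety of dimension $n(n-1)/2$, whose only unipotent holomorphic isometry is the identity.
\item For every simple $G$, there is a bundle with fibre $G$, over a smooth affine variety of dimension $\dim G$, whose only unipotent holomorphic section is the identity.
\end{enumerate}
\end{Thm}

\begin{proof}
For (i), let $A$ be the group of diagonal matrices in $\SO_n(\R)$, with diagonal characters $\chi_i$. It acts on $\mathfrak{so}_n(\R)$ through the characters $\chi_i\chi_j$ with $i<j$, which are non-trivial as $n\geq3$. Let $E$ be the twist of the standard representation by the torsor of Proposition \ref{Ptwist}. Then $\mathfrak{so}(E)$ has no non-zero nilpotent section.

For (ii), let $T$ be a maximal torus of the adjoint group. Let $A\subset\Aut(G)$ be generated by the $2$-torsion subgroup $T[2]$ and the Chevalley involution, which inverts $T$. This is an elementary abelian $2$-group, and it preserves the standard compact form. Each root belongs to a basis of the character group of $T$, and is therefore non-trivial on $T[2]$. So the fixed space of $T[2]$ is the Lie algebra of $T$, on which the Chevalley involution acts as $-1$. Hence $\fk^A=0$, and we twist $G$ by the torsor of Proposition \ref{Ptwist}.

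In both cases, the exponential of a general section of the Lie algebra bundle is null-homotopic and different from $1$. It is not a product of unipotent sections.
\end{proof}

\begin{Ex}
For $n=3$, the product of the linear forms is $t_1t_2(t_1+t_2)$. We may take for $X$ the threefold $X_2\times X_1$, which is the product of $\C^*$ and the complement of a smooth conic in $\PP^2$. By Corollary \ref{Cextremal}, no example with simple fibre exists in lower dimension. Here the obstruction is the reduction modulo $2$ of the topological Brauer class of the conic bundle of $E$; see \cite{BH} for the Brauer group of a Stein space. For $n\geq4$, the least dimension of an orthogonal counterexample lies between $n-1$ and $n(n-1)/2$, and we have not determined it.
\end{Ex}

\begin{Rk}
Using cut-off functions on the stars in the proof of Proposition \ref{Pcont}, one finds, in any $\cL$, finitely many continuous nilpotent sections without a common zero. By that proposition, every null-homotopic section of a bundle of simple groups is then a product of continuous unipotent sections. For the bundles with simple fibre in Theorem \ref{Tcounter}, the factorization problem is thus solvable continuously but not holomorphically, in contrast to the cases treated in \cite{IK}, \cite{Sch} and \cite{IoK}.
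\end{Rk}

\end{document}
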